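# Continuous Darboux transformation, exact lifespan and breaking waves for a (2+1) dimensional non-linear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estévez and Hernáez used a Darboux transformation to build special solutions of the defocusing non-linear Schrödinger equation in 2+1 dimensions. We construct a continuous version of that transformation which gives every solution in $H^\infty(\mathbb R^2)$, with no condition of smallness, analyticity or rate of decay. The lifespan is determined exactly by the embedded eigenvalues of the initial Lax operator. If it is finite, the wave breaks: the amplitude stays bounded and the gradient diverges. Generic data are global, but breaking data are dense. A rational datum that breaks exactly at $t=1$ is given.

## 1. Introduction

Integrable equations in 2+1 dimensions with a non-isospectral Lax pair have many explicit solutions. Much less is known about their general solution. The equation treated here is

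$$
i\psi_t=\psi_{xy}-V\psi,\qquad V_x=2\partial_y|\psi|^2,\qquad V\to0\ \text{ as }x\to+\infty. \tag{1.1}
$$

It goes back to Calogero and Degasperis [2] and to Zakharov [3], and Strachan [4] related it to the self-dual Yang–Mills equations. The sign is the defocusing one, which is the case $r^2=-1$ of Estévez and Hernáez [1].

In [1] the singular manifold method yields a Lax pair, a Darboux transformation and a $\tau$-function. Line solitons and dromions are then computed for constant spectral parameters. Solutions with variable spectral parameters are due to Bogoyavlenskii [5]. Determinants of any order and a Riemann–Hilbert dressing of analytic data are given in [6], and matrix spectral parameters are used in [7]. The authors of [7, §6.2] point out that their "breaking solitons" are not really breaking waves, and they leave open whether the equation has any.

For rapidly decaying data the scattering coefficients are transported along straight lines [2], so that one expects global existence. For square integrable potentials this approach meets a basic difficulty: already in the discrete case, the scattering matrix does not determine the potential [8, 9]. In 1+1 dimensions one can use Weyl functions instead [10], but the spectral parameter is then constant.

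We solve the Cauchy problem for (1.1) for all data in $H^\infty=\bigcap_nH^n(\mathbb R^2)$. Each eigenfunction of the initial Lax operator, on each line $y=\text{const}$, defines a real number $\kappa$. The solution exists precisely as long as all the numbers $1+2\kappa t$ are positive (Theorem 1), and it then breaks (Theorem 2). This answers the question of [7] for the defocusing sign. We know of no earlier well-posedness or breaking theorem for (1.1) in unweighted spaces.

The construction is of the twistor and $\bar\partial$-dressing type [11, 12]. The use of monotonicity to control an almost analytic extension comes from Avila and Krikorian [13]. A local, finite dimensional relative of our gauge transformation is Dencker's preparation theorem [14].

Section 2 extracts from the Lax pair an upper bound for the lifespan. Section 3 constructs the transformation, and section 4 shows that it gives the unique solution up to that bound. Section 5 deals with breaking and with examples, and section 6 lists the conclusions. A linear estimate is proved in the appendix.

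## 2. Lax pair

### 2.1 Transport along characteristics

A *solution* on an interval $J\ni0$ is a function $\psi\in C^1(J;H^\infty)$ that satisfies (1.1). At each time $V$ and its spatial derivatives are bounded, and $\psi\mapsto V\psi$ is a continuous cubic map of $H^\infty$. Hence solutions are smooth in $t$. They conserve $\iint|\psi|^2$.

Put $\sigma=\mathrm{diag}(1,-1)$, $D=\partial_t+2\lambda\partial_y$ and

$$
Q=\begin{pmatrix}0&\psi\\ \bar\psi&0\end{pmatrix},\qquad U=-i\lambda\sigma+Q,\qquad B=-i\sigma Q_y+\tfrac i2V\sigma. \tag{2.1}
$$

In the physical variables, the Lax pair of [1] is $\varphi_x=U\varphi$, $D\varphi=B\varphi$, with $D\lambda=0$. The differential equations (1.1) are equivalent to

$$
Q_t+2\lambda Q_y=B_x-[U,B]\quad\text{for all }\lambda. \tag{2.2}
$$

Moreover, the term in $\lambda$ forces any traceless, $\lambda$-independent $B$ in (2.2) to have the form (2.1).

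For real $\lambda=\xi$, let $T(x,y,t;\xi)$ solve $DT=BT$ with $T=I$ at $t=0$. This is an ordinary differential equation on each line $y-2\xi t=\text{const}$. We have

$$
T_x=U(x,y,t)\,T-T\,U(x,y-2\xi t,0), \tag{2.3}
$$

because by (2.2) the difference of the two sides solves the same equation as $T$ and vanishes at $t=0$.

### 2.2 Embedded eigenvalues and their slopes

The spatial problem is $L\varphi=\lambda\varphi$, where $L=i\sigma(\partial_x-Q)$ is self-adjoint on $L^2(\mathbb R;\mathbb C^2)$ with domain $H^1$. Its essential spectrum is $\mathbb R$, so any eigenvalue is embedded. The derivative $L_y=-i\sigma Q_y$ is a Hermitian matrix of norm $|\psi_y|$.

Let $\varphi_0$ be a normalized eigenfunction at $t=0$, $y=y_0$, with eigenvalue $\xi$. We call

$$
\kappa=\langle\varphi_0,L_y\varphi_0\rangle=2\,\mathrm{Im}\int\partial_y\psi_0(x,y_0)\,\bar\varphi_{0,1}\,\varphi_{0,2}\,dx \tag{2.4}
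$$

a *slope* of the datum $\psi_0$. The eigenvalue need not persist for $y\ne y_0$. Define

$$
\mathcal I(\psi_0)=\{t\in\mathbb R:\ 1+2\kappa t>0\ \text{ for every slope }\kappa\}. \tag{2.5}
$$

This is an interval, and it contains all $t$ with $2|t|\,\|\partial_y\psi_0\|_\infty<1$.

Suppose that a solution exists on $J$. On the line $y=y_0+2\xi t$, the function $\varphi=T\varphi_0$ is a non-zero eigenfunction, by (2.3). Since $U^*\sigma=-\sigma U$ and $B^*\sigma=-\sigma B$, the $y$-derivative of (2.2) gives

$$
D(\varphi^*\sigma Q_y\varphi)=\varphi^*\sigma\big(DQ_y+[Q_y,B]\big)\varphi=\varphi^*\sigma\big(B_{xy}-[U,B_y]\big)\varphi=\partial_x(\varphi^*\sigma B_y\varphi).
$$

Integration in $x$ shows that $\langle\varphi,L_y\varphi\rangle$ is constant. The Hermitian part of $B$ is $L_y$, so $\frac d{dt}\|\varphi\|^2=2\langle\varphi,L_y\varphi\rangle$. Therefore

$$
\langle\varphi,L_y\varphi\rangle=\kappa,\qquad\|\varphi\|^2=1+2\kappa t.
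$$

Every solution thus satisfies

$$
J\subset\mathcal I(\psi_0),\qquad\|\psi_y(t)\|_\infty\ge\frac{|\kappa|}{1+2\kappa t}\quad\text{for every slope }\kappa. \tag{2.6}
$$

### 2.3 A positivity estimate

Fix a compact interval $J$ with $0\in J\subset\mathcal I(\psi_0)$. Write $L(s)$ and $L_y(s)$ for the operators of the datum at $y=s$. We claim an inequality of Mourre type [15]: there are $c,C>0$ such that

$$
\langle u,(1+2tL_y(s))u\rangle\ge c\|u\|^2-C\|(L(s)-\xi)u\|^2 \tag{2.7}
$$

for all $u\in H^1$, $t\in J$ and $s,\xi\in\mathbb R$.

If this fails, there are sequences with $\|u_n\|=1$, $(L(s_n)-\xi_n)u_n\to0$ and $t_n\to t$, along which the left side has a limit $\le0$. After passing to a subsequence, one of three cases occurs.

- If $|s_n|\to\infty$, then $\|L_y(s_n)\|\to0$ and the limit is $1$.
- If $|\xi_n|\to\infty$, then $z=e^{i\xi_n\sigma x}u_n$ is bounded in $H^1$. Integration by parts gives $\langle u_n,L_yu_n\rangle=2\,\mathrm{Im}\int\partial_y\psi_0\,e^{2i\xi_nx}\bar z_1z_2\,dx\to0$. The limit is again $1$.
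- If $(s_n,\xi_n)\to(s,\xi)$, we may assume $u_n\rightharpoonup u$ in $H^1$, with $L(s)u=\xi u$ and $\|u\|\le1$. The operator $L_y(s):H^1\to L^2$ is compact. So the limit is $1$ if $u=0$, and otherwise it is $1+2\kappa t\|u\|^2$ for some slope $\kappa$. This is positive because $t\|u\|^2\in J$.

Each case is a contradiction, which proves (2.7).

Inequality (2.7) survives, with other constants, when $J$ is slightly enlarged or $\psi_0$ is slightly changed in $C^1$. Conversely, applied to eigenfunctions it gives $J\subset\mathcal I$. It follows that $\mathcal I(\psi_0)$ is open, and that $J\subset\mathcal I$ for all nearby data.

## 3. Darboux transformations

### 3.1 From one pole to a continuum

Let the two entries of $Q$ be independent for a moment. In matrix form, the transformation of [1] is $U\mapsto g^{-1}(Ug-g_x)$, with

$$
g=I+\frac{i}{2(\lambda-\lambda_1)\phi}\begin{pmatrix}\varphi_1\varphi_2&-\varphi_1^2\\ \varphi_2^2&-\varphi_1\varphi_2\end{pmatrix},\qquad\phi_x=\varphi_1\varphi_2 .
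$$

Here $\varphi$ solves the Lax pair at $\lambda_1$, and $\phi$ is the singular manifold. The matrix $g$ has one pole, whose residue is made of squared eigenfunctions. This suggests spreading poles over a whole family of non-constant solutions of $D\lambda=0$, namely

$$
\lambda=\frac{y-w}{2t}=\xi+i\eta,\qquad w=s+iv\in\mathbb C,\qquad v=-2t\eta. \tag{3.1}
$$

In this section $t\in J\setminus\{0\}$, and derivatives in $x,y,t$ are taken at fixed $w$. We write $\bar\partial=\partial/\partial\bar w$, $\eta_*=\min(|\eta|,1)$ and $\langle a\rangle=1+|a|$.

### 3.2 The seed

Let $\chi$ be smooth and even, with $0\le\chi\le1$, $\chi=1$ on $[-1,1]$ and support in $[-2,2]$. For $0<\delta\le\frac12$, define $\tilde Q(x,w)$ by applying to $Q_0(x,s)$, in the variable $s$, the Fourier multiplier

$$
\chi(v)+\chi(v/\delta)\big(e^{-vk}\chi(vk)-1\big).
$$

This is a truncated form of Mather's almost analytic extension [16]. The map $w\mapsto\tilde Q$ is smooth and bounded in each $H^n(\mathbb R)$, and $\tilde Q(\bar w)=\tilde Q(w)^*$. The matrix $\tilde Q$ is Hermitian for $|v|\ge2\delta$ and zero for $|v|\ge2$. Uniformly in $x$, $s$ and $\delta$,

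$$
\tilde Q=Q_0(x,s)+iv\chi(v/\delta)\,\partial_yQ_0(x,s)+O(v^2),\qquad|v|\le2\delta. \tag{3.2}
$$

For $|v|\le\delta$ the multiplier of $\bar\partial\tilde Q$ is $\frac i2ke^{-vk}\chi'(vk)$, which is $O(|v|^m|k|^{m+1})$ for every $m$. The theorems of Plancherel and Sobolev then give

$$
|v|^{-m}\|\bar\partial\tilde Q(\cdot,w)\|_{H^n}\in L^2(\mathbb C)\cap L^\infty(\mathbb C)\quad\text{for all }m,n. \tag{3.3}
$$

The seed is $A=-i\lambda\sigma+\tilde Q(x,w)$. It satisfies $DA=0$. We now fix $\delta$ so that, for all $y$, $t$ and non-real $w$,

$$
\|(\partial_x-A)^{-1}\|_{L^2\to L^2}\le C/\eta_*. \tag{3.4}
$$

For $|v|\ge2\delta$ this follows from self-adjointness. For $|v|\le2\delta$, (3.2) gives

$$
i\sigma(\partial_x-A)=L(s)-\xi-i\eta\big(1+2t\chi(v/\delta)L_y(s)\big)+O(\delta|\eta|).
$$

Let $F$ be the image of a unit vector $u$ under this operator. Then $\|(L-\xi)u\|\le\|(L-\lambda)u\|\le\|F\|+C\delta$. Inequality (2.7), at the time $t\chi(v/\delta)\in J$, yields

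$$
\|F\|\ge|\mathrm{Im}\langle u,F\rangle|\ge|\eta|\big(c-C\delta-C\|F\|^2\big).
$$

For small $\delta$ this implies $\|F\|\ge c'\eta_*$. The adjoint is the same operator at $\bar w$, so it obeys the same bound. This proves (3.4).

### 3.3 Squared eigenfunctions

Let $W^d$ and $W^o$ be the diagonal and off-diagonal parts of a matrix function of $x$. Put

$$
\|W\|_X=\|W\|_\infty+\|W^o\|_2,\qquad\|F\|_Y=\|F\|_2+\|F^d\|_1 .
$$

Let $X$ be the space of continuous $W$ with finite norm and $W(+\infty)=0$. Let $Y$ be the space of $F$ with finite norm. Then $X$ is an algebra, $[\sigma,X]\subset Y$, and

$$
\|FW\|_Y+\|WF\|_Y\le C\|F\|_Y\|W\|_X .
$$

The following lemma is proved in the appendix.

**Lemma.** *Let $A=-i\lambda\sigma+q$ satisfy (3.4), where $\eta\ne0$ and $q\in H^\infty(\mathbb R)$ is off-diagonal. The constants below depend only on the constant in (3.4), on Sobolev norms of $q$, and on $j,k$.*

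*(a) For $F\in Y$, the equation $W_x-[A,W]=F$ has a unique solution $W=\mathcal RF$ in $X$. The operator $\mathcal R:Y\to X$ is analytic in $(\lambda,q)$, and $\|\mathcal R\|\le C\eta_*^{-K}$ for some fixed $K$.*

*(b) If $F\in H^\infty$ is off-diagonal, then for all $j,k$ there are $m,n$ such that*

$$
\|\partial_x^j\partial_\lambda^k\mathcal RF\|_X\le C|\lambda|^{-k-1}\eta_*^{-m}\|F\|_{H^n}.
$$

*(c) The solutions of $u_x=Au$ that are square integrable at $+\infty$ and at $-\infty$ form two complementary lines. Let $P(x)$ project on the first along the second, and put $N=2P-I$ and $N_0=-\mathrm{sgn}(\eta)\,\sigma$. Then $|N|\le C\eta_*^{-3/2}$ and $N=N_0+\mathcal R[q,N_0]$.*

We define the density of poles by $\Gamma=\mathcal R(\bar\partial\tilde Q)$ for $v\ne0$, and $\Gamma=0$ for $v=0$. It depends on $(y,t)$ only through $\lambda$, and it does so holomorphically. Its trace is constant in $x$ and vanishes at $+\infty$. Hence

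$$
\Gamma_x-[A,\Gamma]=\bar\partial A,\qquad D\Gamma=0,\qquad\mathrm{tr}\,\Gamma=0. \tag{3.5}
$$

On functions of $(\lambda,w)$ we have $\partial_y=(2t)^{-1}\partial_\lambda$ and $t\partial_t=-\lambda\partial_\lambda$. In the strip $|v|\le2$ we have $\eta_*\ge c|v|$ and $3|y-w|\ge|v|\langle y-w\rangle$. Part (b) and (3.3) therefore give

$$
\|\partial_x^j\partial_y^k(t\partial_t)^l\,\Gamma\|_X\le\frac{|t|\,\rho(w)}{\langle y-w\rangle}. \tag{3.6}
$$

Here $\rho$ depends on $j,k,l$ and vanishes outside the strip, and $|v|^{-m}\rho\in L^2\cap L^\infty$ for every $m$.

Put $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $W^\#(w)=\sigma_1\overline{W(\bar w)}\sigma_1$. Then $A^\#=A$, and uniqueness in (a) gives $\Gamma^\#=\Gamma$.

### 3.4 The Darboux matrix

Let $\mathcal Ch(w)=\frac1\pi\int\frac{h(w')}{w-w'}\,d^2w'$, so that $\bar\partial\,\mathcal Ch=h$. Let $Z=L^{4/3}(\mathbb C)\cap L^4(\mathbb C)$, and let $C_0$ be the space of continuous functions vanishing at infinity. We use these standard facts [17]:

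- $\mathcal C$ is bounded from $Z$ to $C_0$, and from $L^{4/3}$ to $L^4$.
- If $h\in Z\cap L^p$ with $2<p<\infty$, then $\mathcal Ch$ is uniformly Hölder of exponent $1-2/p$.
- For $\Gamma\in Z$, the operator $\mathcal C_\Gamma h=\mathcal C(\Gamma h)$ is compact on $C_0$.

Direct integration also shows that $\mathcal Ch=O(|w|^{-1}\log|w|)$ when $h$ is supported in the strip and $|h|\le C/\langle y-w\rangle$.

The Darboux matrix is defined by the linear equation

$$
g=I+\mathcal C(\Gamma g). \tag{3.7}
$$

By the Fredholm alternative, it exists and is unique if $1-\mathcal C_\Gamma$ is injective. We prove injectivity at an arbitrary point $(x_0,y,t)$.

Suppose that a vector $b\in C_0$, $b\not\equiv0$, satisfies $b=\mathcal C(\Gamma b)$. The antilinear involution $b\mapsto\sigma_1\overline{b(\bar w)}$ preserves this equation, so we may assume that it fixes $b$. Then $|b_1|=|b_2|$ on the real axis. Also $b$ is Hölder of exponent $7/8$, and $b=O(|w|^{-1}\log|w|)$.

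*A holomorphic function.* By (c) and (3.5), the matrix $\bar\partial N-[\Gamma,N]$ lies in $X$ and solves the homogeneous equation of (a). It therefore vanishes, so $\bar\partial(Nb)=\Gamma Nb$. Since $\mathrm{tr}\,\Gamma=0$, the function

$$
f=\det\big(b,\,N(x_0)b\big)
$$

is holomorphic in the half-plane $\eta>0$.

*Its sign near the real axis.* Let $\eta>0$ be small. Write $b(w)=p+e$, where $p=\frac12(b(w)+b(\bar w))$. Then $p$ is bounded, $p_2=\bar p_1$ and $e=O(\eta^{7/8})$. Since $N$ is traceless,

$$
f=\det(p,Np)+2\det(e,Np)+\det(e,Ne). \tag{3.8}
$$

Let $u\in L^2$ solve $u_x=Au$ for $x\ne x_0$, with one-sided limits $u_+=Pp$ and $u_-=(P-I)p$ at $x_0$. Then $p=u_+-u_-$ and $Np=u_++u_-$. We have $\det(p,Np)=-p^*\sigma Np$. By (3.2), the Hermitian part of $\sigma A$ is $\eta(1+2tL_y(s))+O(\eta^2)$. Hence

$$
\mathrm{Re}\det(p,Np)=\int_{x\ne x_0}(u^*\sigma u)_x\,dx=2\eta\langle u,(1+2tL_y)u\rangle+O(\eta^2)\|u\|^2 .
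$$

To remove the jump of $u$, set $u^0=e^{-(1+i\xi\sigma)(x-x_0)}p$ for $x>x_0$ and $u^0=0$ for $x<x_0$. Then $u-u^0\in H^1$, $\|u^0\|\le C$ and

$$
\|(L(s)-\xi)(u-u^0)\|\le C(1+\eta\|u\|).
$$

Applying (2.7) to $u-u^0$, we find $\mathrm{Re}\det(p,Np)\ge c\eta\|u\|^2-C\eta$.

Next, $|(|u|^2)_x|\le C|u|^2$ gives $|Np|\le C\|u\|$. Using (c) for the last term of (3.8), we obtain, uniformly in $\xi$,

$$
\mathrm{Re}f\ge c\eta\|u\|^2-C\eta-C\eta^{7/8}\|u\|-C\eta^{1/4}\ge-C'\eta^{1/4}.
$$

*Vanishing of $f$.* In each half-plane $\eta\ge\epsilon$, $f$ tends to zero at infinity. The minimum principle, with $\epsilon\to0$, gives $\mathrm{Re}f\ge0$. In the variable $\lambda$, Harnack's inequality gives $\mathrm{Re}f(i\eta)\ge\mathrm{Re}f(i)/\eta$ for $\eta\ge1$. But $f(i\eta)=O(\eta^{-2}\log^2\eta)$, so $f\equiv0$. Where $\eta>0$ and $|v|>2$ we have $N=-\sigma$ and $f=2b_1b_2$. Thus $b_1b_2=0$ there.

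*Vanishing of $b$.* Let $\Omega$ be a small disc or the exterior of a large disc. Then $1_\Omega\Gamma$ is small in $Z$. So $g_\Omega=I+\mathcal C(1_\Omega\Gamma g_\Omega)$ has an invertible solution, and $g_\Omega^{-1}b$ is holomorphic in $\Omega$.

If $b$ does not vanish identically near infinity, it follows that $w^kb\to b^\infty\ne0$ for some $k$. The real direction gives $|b_1^\infty|=|b_2^\infty|$, and the direction $\eta\to+\infty$ gives $b_1^\infty b_2^\infty=0$. This is impossible, so $b=0$ near infinity. Analytic continuation through small discs gives $b\equiv0$, a contradiction.

Equation (3.7) is therefore uniquely solvable at every point.

### 3.5 The transformed Lax pair

By (3.6), $\Gamma$ is a smooth function of $(x,y,t)$ with values in $Z$. So $g$ is smooth in $(x,y,t)$, and $g-I$ and its derivatives are $O(|w|^{-1}\log|w|)$. Liouville's theorem gives $\det g=1$, and uniqueness gives $g^\#=g$.

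By (3.5), both $Ag-g_x$ and $Dg$ satisfy $\bar\partial h=\Gamma h$, as $g$ does. Hence

$$
U=g^{-1}(Ag-g_x),\qquad B=-g^{-1}Dg
$$

are entire in $w$. Both $Q:=U+i\lambda\sigma$ and $B$ are $O(\log|w|)$, so they do not depend on $w$. They are traceless. The diagonal part of $g^{-1}\sigma g-\sigma$ is $2g_{12}g_{21}\sigma=o(1/|w|)$, so letting $|v|\to\infty$ shows that $Q$ is off-diagonal.

The operators $\partial_x-A$ and $D$ commute. Conjugation by $g$ turns this into (2.2). The symmetry $\#$ makes $Q$ Hermitian and $V$ real.

At $w=y$ we have $\lambda=0$ and $A=Q_0(x,y)$. With $g_0=g|_{w=y}$, this gives

$$
Q(x,y,t)=g_0^{-1}\big(Q_0(x,y)\,g_0-\partial_xg_0\big), \tag{3.9}
$$

and also $B=-(g^{-1}g_t)|_{w=y}$. As $x\to+\infty$, $\Gamma$ and $\Gamma_t$ tend to zero in $Z$ by dominated convergence. Therefore $V\to0$.

In short, (3.7) and (3.9) define a smooth function $\psi=Q_{12}$ that satisfies (1.1) for all $t\in J\setminus\{0\}$.

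## 4. The Cauchy problem

### 4.1 Sobolev bounds and the initial value

Let $\partial^\beta$ denote derivatives in $(x,y)$, and put $\Gamma_1=\Gamma/(y-w)$. This matrix satisfies (3.6) with $\langle y-w\rangle^2$ in the denominator. Define

$$
E_n(x,y,t)=\sum_{|\beta|\le n}\Big(\|\partial^\beta\Gamma^o\|_{L^{4/3}_w}+\|\partial^\beta\Gamma_1^o\|_{L^1_w}\Big).
$$

By Hölder's inequality on the strip, the two norms are controlled by the $L^2_w$ norms of $\langle y-w\rangle^{1/3}\partial^\beta\Gamma^o$ and $\langle y-w\rangle^{4/3}\partial^\beta\Gamma_1^o$. So (3.6) gives

$$
\iint E_n^2\,dx\,dy\le Ct^2\iint\rho(w)^2\langle y-w\rangle^{-4/3}\,dy\,d^2w\le Ct^2. \tag{4.1}
$$

We next show that $(1-\mathcal C_\Gamma)^{-1}$ is bounded uniformly in $(x,y,t)$. Since $\|\Gamma\|_Z\le C|t|$, this is clear for $|t|\le t_0$ with $t_0$ small.

For $|t|\ge t_0$, the function $E_0$ is Lipschitz in $(x,y,t)$. By (4.1) it tends to zero as $|x|+|y|\to\infty$, uniformly in $t$. So does $\|\Gamma^o\|_Z$, because $\Gamma$ is bounded. For the diagonal part, with $\Theta=\mathcal C\Gamma^d$, the inverse is

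$$
(1-\mathcal C_{\Gamma^d})^{-1}h=h+e^{\Theta}\,\mathcal C(e^{-\Theta}\Gamma^dh),
$$

which is uniformly bounded. This gives the bound outside a compact set of $(x,y,t)$. On that set it follows from §3.4 and continuity.

Differentiating (3.7), we now get $|\partial^\beta(g-I)|\le C|t|$. The off-diagonal part of $\bar\partial g=\Gamma g$ integrates to

$$
g^o=e^\Theta\,\mathcal C(e^{-\Theta}\Gamma^og^d),
$$

so $\|\partial^\beta g^o\|_{L^4_w}\le CE_{|\beta|}$. Since $g_0=I+\frac1\pi\int\Gamma_1g\,d^2w$ and $(\Gamma_1g)^o=\Gamma_1^og^d+\Gamma_1^dg^o$, it follows that

$$
|\partial^\beta(g_0-I)|\le C|t|,\qquad|\partial^\beta g_0^o|\le CE_{|\beta|}.
$$

Each term of $(g_0^{-1}\partial_xg_0)^o$ contains $g_0^o$ or $\partial_xg_0^o$. So (3.9) yields

$$
|\partial^\beta(\psi-\psi_0)|\le C|t|\sum_{|\gamma|\le|\beta|}|\partial^\gamma\psi_0|+CE_{|\beta|+1}. \tag{4.2}
$$

By (4.1), $\|\psi(t)-\psi_0\|_{H^n}\le C_n|t|$ for every $n$. Equation (1.1) then shows that $\psi$ is Lipschitz in $t$ with values in every $H^n$, and hence $C^1$, also at $t=0$. Thus $\psi$ is a solution on $J$ with datum $\psi_0$.

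### 4.2 Uniqueness

Let $\psi^1$ and $\psi^2$ be solutions with the same datum, and fix $(y,t)$. For real $\lambda=\xi$, (2.3) shows that $M=T^1(T^2)^{-1}$ satisfies

$$
M_x=U^1M-MU^2. \tag{4.3}
$$

The matrices $\partial_y^kB^j$ are bounded in $X$ on compact time intervals. Hence all derivatives $\partial_\xi^k(M-I)$ are bounded in $X$, uniformly in $\xi$. Also $\det M=1$.

For non-real $\lambda$, let $\mathcal R^\theta$ be the operator of the Lemma for $q=Q^2+\theta(Q^1-Q^2)$. This potential is Hermitian, so (3.4) holds. Solve

$$
\partial_\theta\hat M=\big(\mathcal R^\theta(Q^1-Q^2)\big)\hat M,\qquad\hat M|_{\theta=0}=I .
$$

The expression $\hat M_x-(-i\lambda\sigma+q)\hat M+\hat MU^2$ obeys the same linear equation in $\theta$ and vanishes at $\theta=0$. So at $\theta=1$ we have an invertible solution $\hat M\in I+X$ of (4.3), holomorphic in $\lambda\notin\mathbb R$. By (b), $\hat M=I+O(1/|\lambda|)$ on each set $|\eta|\ge\eta_0>0$. It is the only solution in $I+X$: for another one, $M'\hat M^{-1}-I$ solves the homogeneous equation of (a).

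To compare $\hat M$ with $M$, take $n\ge K$ and put $M_n=\sum_{k\le n}(i\eta)^k\partial_\xi^kM/k!$. Differentiating (4.3) in $\xi$ gives, at $\lambda=\xi+i\eta$,

$$
\partial_xM_n=U^1M_n-M_nU^2-F,\qquad F=\eta[\sigma,M_n-M_{n-1}],\qquad\|F\|_Y\le C|\eta|^{n+1}.
$$

Then $(I+W)M_n$ solves (4.3) provided that

$$
W=\mathcal R^1\big((I+W)FM_n^{-1}\big).
$$

For small $|\eta|$ this is a contraction in $X$, with $W=O(\eta)$. Hence $\hat M=M(\xi)+O(\eta)$ on both sides of the real axis, uniformly in $\xi$.

For each $x$, the matrix $\hat M$ therefore extends to a bounded entire function of $\lambda$, which must be $I$. Now (4.3) says that $Q^1=Q^2$. In particular, (3.9) does not depend on $\chi$, $\delta$ or $J$.

### 4.3 Dependence on the datum

Let $\psi_0^\nu\to\psi_0$ in $H^\infty$. For large $\nu$, (2.7) holds on $J$ with fixed constants. We may then use one $\delta$, and (3.6) holds with uniform bounds on $\rho$. The identity

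$$
\Gamma^\nu-\Gamma=\mathcal R^\nu\bar\partial(\tilde Q^\nu-\tilde Q)+\mathcal R^\nu[\tilde Q^\nu-\tilde Q,\Gamma]
$$

and the Lemma show that $\Gamma^\nu\to\Gamma$ in $Z$, uniformly in $(x,y,t)$.

Consequently the bounds of §4.1 are uniform in $\nu$, and $g_0^\nu\to g_0$ uniformly. By interpolation and (3.9), $\psi^\nu\to\psi$ uniformly. Conservation of the $L^2$ norm turns this into $L^2$ convergence at each time. The uniform $H^n$ bounds on $\psi^\nu$ and $\psi^\nu_t$ then give convergence in $C(J;H^\infty)$.

Together with section 2, this proves the main result.

**Theorem 1.** *Let $\psi_0\in H^\infty(\mathbb R^2)$. Equation (1.1) has a solution with datum $\psi_0$ on the open interval $\mathcal I(\psi_0)$ defined in (2.5). For $t\ne0$ it is given by (3.7) and (3.9). Every solution with this datum is a restriction of it.*

*If $\psi_0^\nu\to\psi_0$ in $H^\infty$ and $J\subset\mathcal I(\psi_0)$ is a compact interval, then $J\subset\mathcal I(\psi_0^\nu)$ for large $\nu$, and $\psi^\nu\to\psi$ in $C(J;H^\infty)$.*

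## 5. Solutions

To find the lifespan of a datum, it is now enough to find its eigenfunctions and compute (2.4). For a solution of $\varphi_x=U\varphi$ at $t=0$ with real $\lambda=\xi$, put $z=\varphi_1\bar\varphi_2$. Then

$$
z_x=-2i\xi z+\psi_0|\varphi|^2,\qquad(|\varphi|^2)_x=4\,\mathrm{Re}(\bar\psi_0z). \tag{5.1}
$$

### 5.1 Global solutions

From (5.1), $|(|\varphi|^2)_x|\le2|\psi_0||\varphi|^2$. Suppose that for each $y$, on at least one half-line,

$$
|\psi_0(x,y)|\le\frac1{2|x|}+\text{an integrable function of }x. \tag{5.2}
$$

Then every $\varphi\ne0$ satisfies $|\varphi|^2\ge c/|x|$ far out on that half-line. There are no eigenvalues, and the solution is global.

In particular, all data in $C_c^\infty$ are global. The set of data with $[-n,n]\subset\mathcal I$ is therefore open and dense. So global data form a dense $G_\delta$ subset of $H^\infty$.

### 5.2 Breaking waves

We show that the amplitude cannot diverge in finite time. For a Schwartz potential on the line, let $\Phi(x,x')$ be the propagator of $\varphi_x=U\varphi$. Its scattering matrix is

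$$
S(\xi)=\lim_{x\to+\infty,\ x'\to-\infty}e^{i\xi x\sigma}\,\Phi(x,x')\,e^{-i\xi x'\sigma}\in SU(1,1).
$$

Put $\ell(S)=\log|S_{11}|\ge0$. The first and third Zakharov–Shabat trace formulas [18] give

$$
\mathcal E[\psi]:=\int\big(|\psi|^2+|\psi_x|^2+|\psi|^4\big)dx=\frac2\pi\int(1+4\xi^2)\,\ell(S(\xi))\,d\xi. \tag{5.3}
$$

For $S,S'\in SU(1,1)$ and $a=|S_{11}S'_{11}|$, we have $|S_{12}S'_{21}|\le a-1$. Hence $|(SS')_{11}|\le2a-1\le a^2$, and so

$$
\ell(SS')\le2\ell(S)+2\ell(S'),\qquad\ell(S^{-1})=\ell(S). \tag{5.4}
$$

First let $\psi_0\in C_c^\infty$ be supported in $|x|<R$. For $|x|\ge R$ we have $\Gamma^o_x=-2i\lambda\sigma\Gamma^o$. Since $\Gamma^o\in L^2$, it decays like $e^{-2|\eta|(|x|-R)}$. Because $\rho$ vanishes to all orders at $v=0$, each $E_n$ decays faster than any power of $x$ for fixed $t\neq0$. By (4.2), $\psi$ is a Schwartz function of $x$ at all times.

The matrix $T$ of (2.3) tends to $I$ as $x\to+\infty$, and to a diagonal unitary matrix as $x\to-\infty$. Therefore

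$$
\ell(S(\xi;y,t))=\ell(S(\xi;y-2\xi t,0)). \tag{5.5}
$$

Let $\chi_+(x)$ be smooth, equal to $1$ for $x\ge0$ and to $0$ for $x\le-1$. Put $\chi_-(x)=\chi_+(-x)$. Let $\psi^1,\psi^2,\psi^3$ be the solutions with data $\chi_+\psi_0$, $\chi_+\chi_-\psi_0$ and $\chi_-\psi_0$. Splitting the propagators at $x=0$ shows that $S=S^1(S^2)^{-1}S^3$ at $t=0$. From (5.3)–(5.5),

$$
\mathcal E[\psi](y,t)\le4\sum_{j=1}^3\mathcal E[\psi^j](y,t). \tag{5.6}
$$

By density and Theorem 1, (5.6) holds for every $\psi_0\in H^\infty$ and $t\in\mathcal I(\psi_0)$. Each of the three truncated data vanishes on a half-line, so the $\psi^j$ are global. The right side of (5.6) is thus bounded for bounded $t$, uniformly in $y$.

Finally, let $t_*$ be a finite endpoint of $\mathcal I(\psi_0)$. Since this interval is open, some slope satisfies $1+2\kappa t_*=0$. Inserting it in (2.6), we arrive at the second result.

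**Theorem 2.** *Let $t_*$ be a finite endpoint of $\mathcal I(\psi_0)$. As $t\to t_*$, the quantities $\sup_y\|\psi(\cdot,y,t)\|_{H^1(\mathbb R)}$ and $\|\psi(t)\|_\infty$ stay bounded, while*

$$
\|\psi_y(t)\|_\infty\ge\frac1{2|t_*-t|}.
$$

### 5.3 Explicit data

The eigenvalues below come from $1/x$ tails, as in the example of von Neumann and Wigner [19].

**Case 1: a rational family.** For $\alpha>0$, take

$$
\psi_0=\alpha\,\frac{x+iy}{(1+x^2)(1+y^2)}\in H^\infty. \tag{5.7}
$$

If $\xi\ne0$, (5.1) gives

$$
\big(\xi|\varphi|^2+2\,\mathrm{Im}(\bar\psi_0z)\big)_x=2\,\mathrm{Im}(z\,\partial_x\bar\psi_0).
$$

Here $\psi_0\to0$ and $\partial_x\psi_0\in L^1$. By Gronwall's inequality, a non-zero $\varphi$ stays away from zero at infinity, so it is not an eigenfunction.

If $\xi=0$, an eigenfunction must satisfy $\int\psi_0|\varphi|^2dx=0$, by (5.1). The imaginary part forces $y=0$.

For $\xi=y=0$, a basis of solutions is $(1+x^2)^{\pm\alpha/2}(1,\pm1)^T$. There is an eigenfunction exactly when $\alpha>\frac12$, and its slope is

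$$
\kappa=-\alpha\,\frac{\int(1+x^2)^{-\alpha-1}dx}{\int(1+x^2)^{-\alpha}dx}=\frac12-\alpha.
$$

Consequently

$$
\mathcal I(\psi_0)=\mathbb R\quad\text{for }\alpha\le\tfrac12,\qquad\mathcal I(\psi_0)=\Big(-\infty,\ \frac1{2\alpha-1}\Big)\quad\text{for }\alpha>\tfrac12.
$$

For $\alpha=1$ the wave breaks exactly at $t=1$. The family also shows that the constant $\frac12$ in (5.2) is optimal.

**Case 2: small data.** Let $\psi_*$ be (5.7) with $\alpha=1$. The datum $\epsilon\,\chi(y-y_0)\,\psi_*(\epsilon x,y-y_0)$ is $O(\epsilon^{1/2})$ in every $H^n$, and it has the slope $-\epsilon/2$. This slope persists if we add any $C_c^\infty$ datum whose support misses the line $y=y_0$. Breaking data are therefore dense in $H^\infty$.

**Case 3: the shortest lifespan.** The datum

$$
\chi(y/R)\,\frac{x}{1+x^2}+i\chi(x/R)\,y\,e^{-y^2}
$$

has the slope $-\frac1\pi\int\chi(x/R)(1+x^2)^{-1}dx$. As $R\to\infty$, this tends to $-1$ and $\|\partial_y\psi_0\|_\infty\to1$. So the general bound $|t_*|\ge1/(2\|\partial_y\psi_0\|_\infty)$ of §2.2 is sharp.

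## 6. Conclusions

- In section 2 the Lax pair gave the law $\|\varphi\|^2=1+2\kappa t$ for embedded eigenfunctions, and with it an upper bound for the lifespan.
- In section 3 the single pole of the Darboux matrix of [1] was replaced by a continuum of non-isospectral poles. The new matrix has no singularity before that bound is reached.
- In section 4 this transformation was shown to give every $H^\infty$ solution, with continuous dependence on the datum.
- In section 5 every finite time singularity was shown to be a breaking wave. Global data are generic and breaking data are dense.
- The proofs use the defocusing sign and lose derivatives. They do not cover the focusing equation, a fixed space $H^n$, or the non-zero backgrounds of the line solitons of [1].

## A. Appendix: proof of the Lemma

**The Green kernel.** Let $G=(\partial_x-A)^{-1}$ and $G_0=(\partial_x+i\lambda\sigma)^{-1}$. The kernel of $G_0$ is bounded by $e^{-|\eta||x-x'|}$. The identities $G=G_0+GqG_0=G_0+G_0qG$ and (3.4) give

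$$
\|G(\cdot,x')\|_2+\|G(x,\cdot)\|_2\le C\eta_*^{-3/2}, \tag{A.1}
$$

$$
|(G-G_0)(x,x')|\le C\eta_*^{-3/2}\,\big\|q\,e^{-|\eta||\cdot-x'|}\big\|_2. \tag{A.2}
$$

In particular $|G|\le C\eta_*^{-3/2}$.

The kernel jumps by $I$ on the diagonal. Put $P(x)=G(x+0,x)$ and $P'=I-P=-G(x-0,x)$. The range of $P$ consists of values of solutions that are square integrable at $+\infty$. The same holds for $P'$ at $-\infty$. By (3.4), no non-zero solution is square integrable at both ends. So $P$ is the projection described in (c), and $P_x=[A,P]$.

By (A.2), $P-\frac12(I+N_0)$ tends to zero at infinity and has $L^2$ norm at most $C\eta_*^{-2}$. Thus $P$ has rank one and $N-N_0\in X$. Since $(N-N_0)_x-[A,N-N_0]=[q,N_0]$, part (c) follows from (a).

**Part (a).** Decompose

$$
F=PFP'+P'FP+\mathrm{tr}(PF)\,P+\mathrm{tr}(P'F)\,P'.
$$

Use variation of constants, integrating the first term from $-\infty$ and the others from $+\infty$. This gives

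$$
\begin{aligned}
\mathcal RF(x)={}&-\int\mathrm{sgn}(x-x')\,G(x,x')F(x')G(x',x)\,dx'\\
&-P(x)\int_x^\infty\mathrm{tr}(PF)\,dx'-P'(x)\int_x^\infty\mathrm{tr}(P'F)\,dx'.
\end{aligned}
$$

By (A.1), Schur's test and the Cauchy–Schwarz inequality, the first line is at most $C\eta_*^{-3}\|F\|_2$ in $L^2\cap L^\infty$. Its differential equation puts it in $H^1$, so it vanishes at infinity.

In the second line, $\mathrm{tr}(PF)=\mathrm{tr}(P^dF^d)+\mathrm{tr}(P^oF^o)$ has $L^1$ norm at most $C\eta_*^{-2}\|F\|_Y$. The same holds for $P'$. So the bound in (a) holds with $K=4$.

A bounded solution of the homogeneous equation preserves both lines of (c). It is therefore a constant combination of $P$ and $P'$, and it is zero if it lies in $X$. This proves uniqueness.

Analyticity follows from a Neumann series, since $W\mapsto[A'-A,W]$ maps $X$ to $Y$ with norm at most $C(|\lambda'-\lambda|+\|q'-q\|_2)$.

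**Part (b).** Let $W=\mathcal RF$. The equation shows inductively that $W_x\in H^\infty$, so every $\partial_x^jW$ lies in $X$. By uniqueness,

$$
\partial_x^jW=\mathcal R\Big(\partial_x^jF+\sum_{l=1}^j\binom jl[\partial_x^lq,\partial_x^{j-l}W]\Big).
$$

Hence $\|\partial_x^jW\|_X\le C\eta_*^{-m}\|F\|_{H^j}$. The off-diagonal and diagonal parts of the equation read

$$
2i\lambda\sigma W^o=F+[q,W^d]-W_x^o,\qquad W^d=-\int_x^\infty[q,W^o]\,dx'.
$$

The first gains a factor $1/|\lambda|$ in every Sobolev norm of $W^o$, and the second passes this gain to $W^d$. This proves (b) for $k=0$.

Finally, $\partial_\lambda^kW=-ik\,\mathcal R[\sigma,\partial_\lambda^{k-1}W]$. The argument of $\mathcal R$ is off-diagonal and lies in $H^\infty$, so induction on $k$ completes the proof. ∎
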